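# A short proof that MALL proof nets identify proofs modulo rule commutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek and Hughes proved that two proofs of unit-free multiplicative-additive linear logic (MALL) have the same proof net if and only if they are related by rule commutations. We give a short, self-contained proof, with and without mix and with and without cut. It uses no graph of dependencies, no paths or cycles in nets, and no simultaneous induction. The key observation is that, once mix is allowed, a factor of a proof net is again a proof net. Separately, we refute their conjecture on local cuts.

## 1. Introduction

**Previous work.** Hughes and van Glabbeek [2] represent a proof of MALL [7] by a set of linkings, its *proof net*. Van Glabbeek and Hughes [1] proved that this translation identifies proofs exactly up to rule commutation. They proved this in three forms:

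- for cut-free proofs (their Theorem 1);
- for a calculus MALL\* that retains cuts in sequents (their Proposition 1);
- for proofs with the ordinary cut rule (their Theorem 2).

I know of no other proof of the full theorem. Bagnol [3] uses it by citation. Hughes and Heijltjes [4] characterise a finer equivalence, generated by the local commutations. The multi-focused canonical proofs of [5] are matched with proof nets for the multiplicative fragment. The recent treatment of sequentialisation in [6] concerns the image of the translation rather than its kernel.

The proof in [1, §7] equips a net with a graph whose jump edges record how links depend on &-vertices. It imports three properties of nets from [2] and proves two lemmas on separating vertices. It then proves four more lemmas by a simultaneous induction with seventeen cases. Most of this work goes into moving a prescribed tensor, cut or mix to the bottom of a given proof.

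**What is new.** We prove all three forms of the theorem without that step. Suppose two proofs with the same net both end with a tensor, cut or mix. Their last rules divide the sequent into four cells, and the net is the product of its restrictions to the cells. By erasing parts of a proof, we obtain *some* proof of each cell. This involves no commutations. The induction hypothesis then says that both given proofs are equivalent to combinations of these same four proofs, and the two combinations agree by associativity.

We use only definitions from [1, 2], and none of their results. Section 6, which is not needed for the theorem, gives a counterexample to Conjecture 1 of [1].

**Credit.** Lemma 1 collects routine facts, and the cut-free case of its part (a) is noted in [1]. Lemma 2 is the usual permutability argument in the style of Kleene [8], and corresponds to the easy part of [1, Lemma 4]. The passage from MALL\* to ordinary cut in Section 5 follows [1, §8]. Comparing two last steps through a common refinement is the familiar pattern of the Jordan–Hölder theorem.

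## 2. Definitions and statement

### Proofs

Formulas are trees built from literals $P,P^\perp,\dots$ by $\otimes$, ⅋, $\&$ and $\oplus$, with negation defined by de Morgan duality. We also count a *cut* $A*A^\perp$ as a formula. The connective $*$ is unordered and occurs only outermost. A *sequent* is a finite forest of formulas, and comma denotes disjoint union. The rules of MALL\* are

$$
\frac{}{P,P^\perp}\,\mathsf{ax}
\qquad
\frac{\Gamma,A_1,A_2}{\Gamma,A_1\text{ ⅋ }A_2}\,\text{⅋}
\qquad
\frac{\Gamma,A_i}{\Gamma,A_1\oplus A_2}\,\oplus_i
\qquad
\frac{\Omega_1,\Gamma,A_1\qquad\Omega_2,\Gamma,A_2}{\Omega_1,\Omega_2,\Gamma,A_1\,\&\,A_2}\,\&
$$

$$
\frac{\Gamma,A\qquad B,\Delta}{\Gamma,A\otimes B,\Delta}\,\otimes
\qquad
\frac{\Gamma,A\qquad A^\perp,\Delta}{\Gamma,A*A^\perp,\Delta}\,*
\qquad
\frac{\Gamma\qquad\Delta}{\Gamma,\Delta}\,\mathsf{mix}
$$

Here $\Omega_1,\Omega_2$ consist of cuts, $\Gamma,\Delta$ may contain cuts, and mix is optional. We call ⅋ and $\oplus_i$ the *unary* rules, and $\otimes$, $*$ and mix the *splits*. The proofs of a sequent without cuts are exactly its cut-free MALL proofs.

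Occurrences are tracked through rules. So every sequent in a proof of $\Gamma$ is a *subforest* of $\Gamma$, that is, a set of vertices closed under taking arguments. Each rule other than ax and mix *generates* one root of its conclusion. If $v$ is a connective at a root of $\Gamma$, then $\Gamma-v$ is the sequent obtained by deleting $v$, so that its two arguments become formulas.

### Commutations

We write proofs as terms. A rule symbol records the kind of the rule and the vertex that it generates, if any. The symbol and the premises determine the conclusion. Binary rules are written infix and, as in [1], their premises are unordered. Mix is written $\parallel$.

Let $u,u'$ be unary rules, $s,t$ splits, and $w,w'$ &-rules. The *rule commutations* are the following replacements of subproofs, allowed whenever both sides are proofs.

$$
\begin{array}{lrcl}
\text{(C1)} & u(u'(L)) &\leftrightarrow& u'(u(L))\\
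\text{(C2)} & u(L)\;s\;M &\leftrightarrow& u(L\;s\;M)\\
\text{(C3)} & u(L)\;w\;u(M) &\leftrightarrow& u(L\;w\;M)\\
\text{(C4)} & (L\;s\;M)\;t\;N &\leftrightarrow& L\;s\;(M\;t\;N)\\
\text{(C5)} & (L\;s\;M)\;w\;(L\;s\;N) &\leftrightarrow& L\;s\;(M\;w\;N)\\
\text{(C6)} & (K\;w\;L)\;w'\;(M\;w\;N) &\leftrightarrow& (K\;w'\;M)\;w\;(L\;w'\;N)
\end{array}
$$

These are the commutations of [1, Tables 2–4, Table 7 and §6], with their left–right variants. The cut contexts $\Omega$ listed there need no mention, since the subproofs determine them. We write $\sim$ for the equivalence generated by the commutations.

### Nets

A *link* on $\Gamma$ is a two-element set of leaves of $\Gamma$, and a *linking* is a set of links. For sets of linkings $\alpha,\beta$, put

$$\alpha\times\beta=\{\lambda\cup\mu:\lambda\in\alpha,\ \mu\in\beta\}.$$

The *net* $\theta(\Pi)$ of a proof $\Pi$ is a set of linkings on its conclusion. The net of an axiom has one linking, consisting of one link. For the other rules,

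$$\theta(u(L))=\theta(L),\qquad \theta(L\;s\;M)=\theta(L)\times\theta(M),\qquad \theta(L\;w\;M)=\theta(L)\cup\theta(M).$$

A *net on* $\Gamma$ is the net of some proof of $\Gamma$.

> **Theorem A** ([1, Theorem 1 and Proposition 1]). In MALL\*, with or without mix, two proofs of a sequent have the same net if and only if they are related by $\sim$. In particular, this holds for cut-free MALL.

The version with the ordinary cut rule is Theorem B in Section 5.

### Notation

A linking *touches* a formula if one of its links has an end in that formula. A set of linkings touches a formula if some member does.

For a subforest $X$, the *restriction* $\alpha|_X$ is obtained by keeping, in each linking of $\alpha$, only the links with both ends in $X$. Clearly

$$(\alpha\times\beta)|_X=\alpha|_X\times\beta|_X,\qquad (\alpha\cup\beta)|_X=\alpha|_X\cup\beta|_X,\qquad (\alpha|_X)|_Y=\alpha|_{X\cap Y}.\tag{1}$$

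If $\alpha$ and $\beta$ are nonempty sets of linkings on disjoint subforests $X$ and $Y$, then

$$(\alpha\times\beta)|_X=\alpha.\tag{2}$$

As a notational convenience, we give the empty sequent a dummy proof $\varepsilon$ with net $\{\emptyset\}$, and read $L\parallel\varepsilon$ as $L$.

## 3. Four lemmas

Mix is allowed throughout this section.

**Lemma 1 (reading off premises).** *Let $\Pi$ prove $\Gamma$ with net $\theta$. Let its last rule have premises $\Gamma_i$, with nets $\theta_i$.*

*(a) The net $\theta$ is nonempty. Every formula of $\Gamma$ is touched by some linking of $\theta$, and every formula other than a cut is touched by all of them.*

*(b) If the last rule is a split, then $\theta_i=\theta|_{\Gamma_i}$.*

*(c) If the last rule generates $A_1\,\&\,A_2$, then $\theta_i$ consists of the linkings of $\theta$ that touch $A_i$. The premise $\Gamma_i$ consists of $A_i$ and those formulas of $\Gamma$, other than $A_1\,\&\,A_2$, that $\theta_i$ touches.*

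*Proof.* Statement (a) holds for axioms and is preserved by each rule. Statement (b) follows from (2).

For (c), every linking of $\theta_i$ touches $A_i$ by (a). No linking of the other premise does, because that premise is disjoint from $A_i$. Any other formula of $\Gamma$ either belongs to $\Gamma_i$, in which case $\theta_i$ touches it by (a), or is disjoint from $\Gamma_i$. ∎

**Lemma 2 (inversion).** *Let $\Pi$ and $\Pi'$ prove $\Gamma$ with the same net. If $\Pi'$ ends with a unary rule or &-rule $\kappa$, then $\Pi$ is equivalent to a proof ending with $\kappa$.*

*Proof.* Let $A$ be the formula generated by $\kappa$. Every rule of $\Pi$ that generates $A$ is $\kappa$. This needs an argument only when $A=A_1\oplus A_2$ and, say, $\kappa$ is $\oplus_1$. Then no linking of $\Pi'$ touches $A_2$. By Lemma 1(a), a $\oplus_2$-rule generating $A$ in $\Pi$ would yield a linking of $\Pi$ that does.

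We show by induction that each subproof of $\Pi$ having $A$ as a formula of its conclusion is equivalent to a proof ending with $\kappa$. Suppose its last rule is $\rho\ne\kappa$. As $A$ is compound, $\rho$ is not an axiom. As $A$ is not a cut, it is a formula of both premises if $\rho$ is a &-rule. Otherwise it is a formula of exactly one premise.

By induction, we may assume that the proofs of these premises end with $\kappa$. One commutation now moves $\kappa$ below $\rho$:

| | $\rho$ unary | $\rho$ a split | $\rho$ a &-rule |
|---|---|---|---|
| $\kappa$ unary | (C1) | (C2) | (C3) |
| $\kappa$ a &-rule | (C3) | (C5) | (C6) |

Here (C5) is used from right to left, so it only copies a subproof. ∎

The next lemma is the key step. It asserts only that certain proofs exist.

**Lemma 3 (erasing).** *Let $\theta$ be a net on $\Gamma$.*

*(a) Let $v$ be a root labelled $\otimes$ or $*$ whose formula is touched by every linking of $\theta$. Then $\theta$ is a net on $\Gamma-v$.*

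*(b) Suppose that $\Gamma=\Delta,\Sigma$ and $\theta=\alpha\times\beta$, where $\alpha$ and $\beta$ are sets of linkings on $\Delta$ and $\Sigma$ respectively. Then $\alpha$ is a net on $\Delta$.*

*Proof.* Each part is proved by induction on a proof of $\Gamma$ with net $\theta$. Let its last rule be $\rho$, with premises $\Gamma_i$ and nets $\theta_i$.

(a) If $\rho$ generates $v$, replace $\rho$ by mix. Otherwise every premise containing $v$ satisfies the hypothesis. Apply induction to those premises and reapply $\rho$. This is legitimate for a &-rule because both $\theta_i$ touch the formula of $v$, so both premises contain it.

(b) By (2), $\alpha=\theta|_\Delta$. The claim is trivial if $\Delta$ or $\Sigma$ is empty. Otherwise $\rho$ is not an axiom, since no link of $\theta$ joins $\Delta$ to $\Sigma$. By Lemma 1 and (1), each $\theta_i$ is again a product:

$$
\theta_i=
\begin{cases}
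\alpha\times\beta & \text{if $\rho$ is unary,}\\
\alpha|_{\Gamma_i}\times\beta|_{\Gamma_i} & \text{if $\rho$ is a split,}\\
\{\lambda\in\alpha:\lambda\text{ touches }A_i\}\times\beta & \text{if $\rho$ generates }A_1\,\&\,A_2\text{ in }\Delta,\\
\alpha\times\{\mu\in\beta:\mu\text{ touches }A_i\} & \text{if $\rho$ generates }A_1\,\&\,A_2\text{ in }\Sigma.
\end{cases}
$$

By induction, $\theta_i|_\Delta$ is the net of a proof $M_i$ of $\Gamma_i\cap\Delta$. We obtain a proof of $\Delta$ with net $\alpha$ as follows.

- If $\rho$ generates a vertex of $\Delta$, apply $\rho$ to the $M_i$. The net is $\theta|_\Delta$ by (1).
- If $\rho$ is any other split, take $M_1\parallel M_2$. The net is again $\theta|_\Delta$ by (1).
- Otherwise $\rho$ is a unary rule or &-rule generating a vertex of $\Sigma$. Take $M_1$. The display gives $\theta_1|_\Delta=\alpha$. By Lemma 1(a), every formula of $\Delta$ is touched by $\alpha$, hence by $\theta_1$, so $\Gamma_1\cap\Delta=\Delta$. ∎

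**Lemma 4 (reassociation).** *Let $R$ be a set of at most two roots of $\Gamma$, each labelled $\otimes$ or $*$. Let $M_1,\dots,M_k$ be proofs whose conclusions partition $\Gamma-R$. Then any two proofs of $\Gamma$ obtained by joining $M_1,\dots,M_k$ with splits are equivalent.*

*Proof.* Treat the $M_i$ as indivisible blocks. The joining rules are mixes and one rule for each $v\in R$. Regard $v$ as an edge between the two blocks that contain its arguments.

Let $t$ be a joining rule other than mix. By (C4),

$$(L\parallel M)\;t\;N\ \sim\ L\parallel(M\;t\;N),$$

where $M$ is the premise of the mix that contains the argument of $t$. This step reduces the number of pairs of joining rules in which a mix lies above a non-mix. By repeating it, we reach a mix of pieces, each of which joins one connected group of blocks without using mix.

The groups depend only on $R$ and the blocks. The arrangement of the final mixes is immaterial, since mix is commutative and, by (C4), associative. A group with at most one edge can be joined in only one way. A group with two edges can be joined in two ways, $(L\;s\;M)\;t\;N$ and $L\;s\;(M\;t\;N)$, and these are related by (C4). ∎

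## 4. Proof of Theorem A

**Commutations preserve nets.** Unary rules leave the net unchanged. The operations $\times$ and $\cup$ are associative and commutative, and $\times$ distributes over $\cup$.

**We may allow mix.** One side of a commutation contains a mix if and only if the other side does. Thus a chain of commutations starting at a mix-free proof consists entirely of mix-free proofs. So the theorem with mix implies the theorem without it.

**Proofs with the same net are equivalent.** Let $\Pi$ and $\Pi'$ prove $\Gamma$ with net $\theta$. We use induction on the number of vertices of $\Gamma$. Every premise of a rule has fewer vertices than its conclusion.

If either proof is an axiom, then $\Gamma=P,P^\perp$. This sequent has no other proof, since a lone literal is unprovable by Lemma 1(a). Two cases remain.

*Case 1: one of the proofs ends with a unary rule or &-rule $\kappa$.* By Lemma 2, we may assume that both do. The premises and their nets are determined by $\Gamma$, $\theta$ and $\kappa$. This is immediate for a unary rule, and is Lemma 1(c) for a &-rule. By induction, corresponding immediate subproofs are equivalent. Hence $\Pi\sim\Pi'$.

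*Case 2: both proofs end with splits.* Write

$$\Pi=\Pi_1\;s\;\Pi_2,\qquad \Pi'=\Pi_1'\;t\;\Pi_2',$$

where $\Pi_i$ proves $X_i$ and $\Pi'_j$ proves $Y_j$. Let $R$ be the set of vertices generated by $s$ or $t$. It has zero, one or two elements. The four *cells*

$$Z_{ij}=X_i\cap Y_j$$

are subforests, possibly empty, and $\Gamma-R=Z_{11},Z_{12},Z_{21},Z_{22}$.

By Lemma 1(b),

$$\theta=\theta|_{X_1}\times\theta|_{X_2}=\theta|_{Y_1}\times\theta|_{Y_2}.$$

Restrict the second product to $X_i$ and the first to $Y_j$. By (1),

$$\theta(\Pi_i)=\theta|_{Z_{i1}}\times\theta|_{Z_{i2}},\qquad \theta(\Pi'_j)=\theta|_{Z_{1j}}\times\theta|_{Z_{2j}}.\tag{3}$$

In particular, $\theta$ is the product of the four sets $\theta|_{Z_{ij}}$.

Every linking of $\theta$ touches the arguments of each vertex of $R$, by Lemma 1(a) applied to the $\Pi_i$ and $\Pi'_j$. By Lemma 3(a), $\theta$ is therefore a net on $\Gamma-R$. By Lemma 3(b), each cell $Z_{ij}$ has a proof $M_{ij}$ with net $\theta|_{Z_{ij}}$.

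The sequent $X_i$ consists of $Z_{i1}$, $Z_{i2}$, and possibly a vertex generated by $t$. If that vertex is present, it has one argument in each of these two cells, and we put $t_i=t$. Otherwise let $t_i$ be mix. In either case $M_{i1}\;t_i\;M_{i2}$ proves $X_i$, and by (3) it has the same net as $\Pi_i$. By induction, it is equivalent to $\Pi_i$.

Symmetrically, $\Pi'_j\sim M_{1j}\;s_j\;M_{2j}$, where $s_j$ is $s$ or mix. Thus

$$
\begin{aligned}
\Pi\ &\sim\ (M_{11}\;t_1\;M_{12})\;s\;(M_{21}\;t_2\;M_{22}),\\
\Pi'\ &\sim\ (M_{11}\;s_1\;M_{21})\;t\;(M_{12}\;s_2\;M_{22}).
\end{aligned}
$$

The right-hand sides are equivalent by Lemma 4, applied to the proofs of the nonempty cells. ∎

## 5. The ordinary cut rule

In MALL, sequents contain no cuts, and the $*$-rule is replaced by the rule that infers $\Gamma,\Delta$ from $\Gamma,A$ and $A^\perp,\Delta$. The commutations are (C1)–(C6), with this rule counted as a split [1, Tables 2–4 and 6].

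Deleting all cuts from the sequents of a MALL\* proof gives a MALL proof, of which the original is a *lift*. Every MALL proof has a lift: keep the cuts of the two premises separate at every &-rule.

A *net of* a MALL proof is the net of any of its lifts, taken together with the conclusion of that lift. *Proof-net equivalence* is the equivalence relation generated by having a net in common.

> **Theorem B** ([1, Theorem 2]). With or without mix, two MALL proofs are proof-net equivalent if and only if they are related by rule commutations.

*Proof.* If two proofs have a common net, then they have lifts that are equivalent by Theorem A. Deleting cuts from sequents turns each instance of (C1)–(C6) into an instance of the same scheme. So the two proofs are equivalent.

For the converse, it suffices to show:

$$\textit{Two MALL proofs that differ by one commutation have a common net.}\tag{4}$$

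Call them $\Pi$ and $\Pi'$. If the commutation is (C5), let $\Pi$ be the one containing the side $L\;s\;(M\;w\;N)$. Take any lift of $\Pi$. The same commutation applies to this lift: in the chosen direction it does not require two subproofs or two cuts to coincide, and the &-rule allows its premises to share any set of cuts. The result is a lift of $\Pi'$ with the same conclusion and the same net. ∎

## 6. A counterexample for local cuts

A *&-resolution* of a MALL proof of $\Gamma$ is obtained by deleting one branch above each &-rule. Its axioms define a linking on $\Omega,\Gamma$, where $\Omega$ has one cut for each surviving cut rule. Taken up to isomorphism of $\Omega$, with $\Gamma$ fixed, this is called a *cut linking*.

Any net of a proof determines its set of cut linkings: for each linking, discard the untouched cuts. So by (4), equivalent proofs have the same set of cut linkings. Conjecture 1 of [1] asserts the converse.

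> **Proposition C.** With or without mix, there are inequivalent MALL proofs of $P^\perp,P$ with the same set of cut linkings.

*Proof.* Let $J$ and $J'$ be copies of $P\otimes P^\perp$. The sequent $P^\perp,J,J',P$ has a proof, with three axioms and two tensors, whose links form a chain from $P^\perp$ through $J$, then through $J'$, to $P$. It also has such a proof with $J'$ first.

Let $A=J_1\,\&\,J_2$ and $A'=J'_1\,\&\,J'_2$ be copies of $J\,\&\,J$. Let $N$ be the proof of $A^\perp$ by ax, ⅋ and $\oplus_1$. Given chain proofs $K_{ij}$ of $P^\perp,J_i,J'_j,P$ for $i,j\in\{1,2\}$, three &-rules yield $P^\perp,A,A',P$. Cut $A'$ and then $A$ against copies of $N$, obtaining a proof of $P^\perp,P$. We make two choices.

- In $\Pi$, the formula $J_i$ comes first in every $K_{ij}$.
- In $\Pi'$ the same holds, except that $J'_2$ comes first in $K_{22}$.

Three of the four resolutions are the same in $\Pi$ and $\Pi'$. In the fourth, both &-rules select their second argument, so exchanging the two cuts is an isomorphism between the two linkings. Hence $\Pi$ and $\Pi'$ have the same set of cut linkings.

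Now let $\Xi$ be any proof of $P^\perp,P$ with this set of cut linkings. Each resolution of $\Xi$ has exactly two cuts: a *first*, linked to the conclusion $P^\perp$, and a *second*, linked to the conclusion $P$.

The last rule of $\Xi$ is a cut. Indeed, $\Xi$ is not an axiom, and its conclusion has no connective. A final mix would require a proof of a lone literal or of the empty sequent, and neither is even classically valid.

This last cut $c$ belongs to every resolution. Call $\Xi$ *steady* if $c$ is first in all resolutions or second in all resolutions.

Steadiness can be read from any net of $\Xi$: it holds if and only if some cut $d$ of the net is first in all linkings or second in all linkings. For if such a $d$ exists, then either $c=d$ or $c$ always occupies the other position. Conversely, if $\Xi$ is steady, take $d=c$.

By (4), commutations therefore preserve steadiness. But $\Pi$ is steady and $\Pi'$ is not. ∎
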